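\documentclass[11pt]{amsart}

\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mm}{\operatorname{mm}}
\newcommand{\mmw}{\operatorname{mmw}}
\newcommand{\tw}{\operatorname{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Dominating set without subset convolution]{Maximum matching width:
one exchange lemma and dominating set without subset convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, S\ae ther and Telle proved that Dominating Set can be solved in time
$O^*(8^k)$ on a graph supplied with a branch decomposition of maximum matching
width $k$. We give a short and elementary proof. Breaking ties between minimum
vertex covers in the same way on all cuts makes the covers compatible, by a
single exchange argument. Dynamic programming over these covers then needs only
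exhaustive enumeration, and the running time follows from the inequality
$1+d\le 2^d$. The algorithm handles vertex costs within the same time bound.
The exchange argument also gives a short proof of their characterization of
maximum matching width by subtrees of a tree.
\end{abstract}
\maketitle

\section{Introduction}

Maximum matching width, or mm-width, was introduced by Vatshelle~\cite{Vat}.
It measures a branch decomposition of the vertex set of a graph by the largest
matching across one of its cuts. It lies within a factor three of treewidth, as
$\mmw(G)\le\tw(G)+1\le 3\mmw(G)$ for graphs with an edge, so the choice between
the two parameters affects the base of the exponential in a running time. On a
tree decomposition of width $t$, Dominating Set takes time $O^*(3^t)$~\cite{RBR}.
Jeong, S\ae ther and Telle~\cite{JST} showed that on a branch decomposition of
mm-width $k$ it takes time $O^*(8^k)$, which is the smaller bound once $t$
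exceeds about $1.893k$.

Their proof, the only one we know of, has two parts. The first constructs
special vertex covers from alternating paths and, through three lemmas, turns
them into a representation of the graph by subtrees of a tree. The second
derives a tree decomposition from this representation and processes each node in
six stages, one of which is the fast subset convolution of Bj\"orklund,
Husfeldt, Kaski and Koivisto~\cite{BHKK}.

In this paper we prove the same theorem from one exchange lemma and one
recurrence. The only outside facts used are K\"onig's theorem and the
computation of minimum cuts in polynomial time. The algorithm works directly on
the given decomposition, where every internal node is surrounded by three vertex
covers of size at most $k$. It is based on the following count.

\medskip
For each vertex in these covers, guess either that it belongs to the solution,
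or which of the covers containing it is responsible for getting it dominated.
A vertex in $d$ covers has $1+d\le 2^d$ options, so there are at most $2^{3k}$
guesses.
\medskip

Once the guess is made, the two subproblems below the node are independent, and
there is no convolution left to compute.

Several ingredients have earlier sources. Making minimum separations unique so
that they do not cross is the tie-breaker idea of Robertson and
Seymour~\cite{RS}. Our exchange lemma is a symmetric counterpart of the
monotonicity of K\"onig covers in~\cite[Lemma~3.3]{JST}. Tables in which a
vertex is either required or not required to be dominated go back to Alber and
Niedermeier~\cite{AN}, and Fomin and Thilikos~\cite{FT} enumerated compatible
triples of such states for branchwidth. The fact that a vertex in only one of
the three covers should cost a factor two is already visible in the running time
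analysis of~\cite{JST}. Our contribution is the short proof of the lemma and the
observation that plain enumeration achieves the bound $8^k$.

Section~2 fixes notation. Section~3 proves the exchange lemma and, as a
by-product, the subtree characterization of~\cite{JST}. Section~4 gives the
algorithm, which uses only Subsection~3.1. Section~5 contains some remarks.

\section{Definitions}

Throughout, $G=(V,E)$ is a simple graph with $V=\{v_1,\dots,v_n\}$ and $n\ge2$.
For $S\subseteq V$, the set $N[S]$ consists of the vertices of $S$ and their
neighbors. We say that $S$ \emph{dominates} $R$ if $R\subseteq N[S]$. The problem
Dominating Set asks for the least size of a set that dominates $V$. The notation
$O^*$ hides factors polynomial in the input size, $\sqcup$ denotes disjoint
union, and $\min\emptyset=\infty$.

An edge \emph{leaves} $A\subseteq V$ if exactly one of its ends is in $A$. A
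\emph{cover of $A$} is a subset of $V$ that meets every edge leaving $A$. Let
$\mm(A)$ be the largest size of a matching whose edges all leave $A$. These
edges form a bipartite graph, so by K\"onig's theorem~\cite{Kon}, $\mm(A)$ is
also the least size of a cover of $A$.

A \emph{branch decomposition} of $G$ is a tree $T$ of maximum degree at most $3$
whose leaves $\ell_v$ are indexed bijectively by the vertices $v\in V$. Deleting
an edge $e$ of $T$ splits the leaves, and hence $V$, into the two \emph{sides} of
$e$. The \emph{mm-width} of $T$ is the maximum of $\mm(A)$ over all sides $A$ of
its edges, and $\mmw(G)$ is the least mm-width of a branch decomposition of $G$.

\section{Compatible covers and subtrees of a tree}

\subsection{Lightest covers}

Give $v_i$ the weight $w(v_i)=2^{n+1}+2^i$, and let $w(S)$ be the total weight of
a set $S$. Distinct sets have distinct weights, and a set with fewer vertices is
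lighter. Thus every $A\subseteq V$ has a unique lightest cover, which we call
$C(A)$, and
\[
  |C(A)|=\mm(A),\qquad C(V\setminus A)=C(A),\qquad C(V)=\emptyset .
\]
We can find $C(A)$ in polynomial time by the usual reduction to minimum
cut~\cite{EK}. Join a source to each $u\in A$ with capacity $w(u)$, join each
$v\notin A$ to a sink with capacity $w(v)$, and direct the edges leaving $A$ away
from $A$ with infinite capacity. The arcs of a minimum cut then correspond to the
vertices of $C(A)$.

\begin{lemma}\label{lem:exchange}
If $A,B\subseteq V$ are disjoint, then $A\cap C(B)\subseteq C(A)$.
\end{lemma}

\begin{proof}
Let $J=(A\cap C(B))\setminus C(A)$ and $K=(B\cap C(A))\setminus C(B)$. We claim
that $(C(A)\setminus K)\cup J$ is a cover of $A$. Suppose that an edge $uv$, with
$u\in A$ and $v\notin A$, is missed by $C(A)\setminus K$. As $u\notin K$, we have
$u\notin C(A)$, and therefore $v\in K$. So $uv$ leaves $B$ and $v\notin C(B)$.
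This forces $u\in C(B)$, whence $u\in J$, proving the claim.

Since $C(A)$ is lightest, $w(K)\le w(J)$. By symmetry $w(J)\le w(K)$, so $J=K$.
But $J\subseteq A$ and $K\subseteq B$ are disjoint, so $J=\emptyset$.
\end{proof}

\subsection{The subtree characterization}

The following is \cite[Theorem~3.5]{JST}. It is not needed for our algorithm. We
include it to show that Lemma~\ref{lem:exchange} suffices for this result too.
The constructions are essentially those of~\cite{JST}.

\begin{theorem}\label{thm:subtrees}
Let $G$ have at least one edge. Then $\mmw(G)\le k$ if and only if some tree $T$
of maximum degree at most $3$ has subtrees $T_v$, $v\in V$, each with at least one
edge, such that
\begin{enumerate}[(i)]
\item $T_u$ and $T_v$ share a node whenever $uv\in E$, and
\item no edge of $T$ lies in more than $k$ of the subtrees.
\end{enumerate}
\end{theorem}

\begin{proof}
Either condition implies $k\ge1$.

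Forward direction: Let $T$ be a branch decomposition of mm-width at most $k$. For
an edge $e$ of $T$, let $C_e$ be the lightest cover of either side of $e$. Let
$T_v$ consist of $\ell_v$ and all edges $e$ with $v\in C_e$, together with their
ends. Then (ii) holds. Suppose $v\in C_e$ and $e'$ lies between $\ell_v$ and $e$.
The side $A$ of $e'$ containing $v$ is disjoint from the side $B$ of $e$ avoiding
$v$, so $v\in C_{e'}$ by Lemma~\ref{lem:exchange}. Hence $T_v$ is connected. If
$uv\in E$, then $C_e$ contains $u$ or $v$ for every edge $e$ between $\ell_u$ and
$\ell_v$. Thus $T_u\cup T_v$ is connected, which gives (i). Finally, attach a new
pendant edge at each $\ell_v$ and add it to $T_v$ alone.

Backward direction: For each $v$ in turn, subdivide an edge of $T_v$, in $T$ and
in all subtrees containing it. Attach a new leaf $\ell_v$ to the new node, and add
the pendant edge to $T_v$ alone. This preserves (i), (ii) and the degree bound.
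The least subtree containing all the $\ell_v$ is a branch decomposition. Let $e$
be one of its edges. If $uv\in E$ joins the two sides of $e$, then the connected
graph $T_u\cup T_v$ contains $\ell_u$ and $\ell_v$, and hence $e$. So the at most
$k$ vertices whose subtrees contain $e$ form a cover of either side of $e$.
\end{proof}

\section{Dominating Set by enumeration}

Let $T$ be a branch decomposition of mm-width $k$. Suppress its nodes of degree
two and subdivide one edge to create a root. We obtain a binary tree with $2n-1$
nodes, and we identify each node with the set $A\subseteq V$ indexing the leaves
of its subtree. The root is $V$, and every node satisfies $|C(A)|\le k$.

Call $I(A)=A\setminus C(A)$ the \emph{interior} of $A$. Since $C(A)$ is a cover
of $A$,
\begin{equation}\label{eq:sep}
  N[I(A)]\subseteq I(A)\cup C(A).
\end{equation}
The table of $A$ has an entry for each pair $S,R\subseteq C(A)$, namely
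\[
  f_A(S,R)=\min\bigl\{\,|D| : D\subseteq I(A)\text{ and }
  D\cup S\text{ dominates }I(A)\cup R\,\bigr\}.
\]
Here $S$ is the part of the cover selected for the solution, and $R$ is the part
required to be dominated. The answer to the problem is
$f_V(\emptyset,\emptyset)$.

Consider a node $A$ with children $A_1$ and $A_2$, and let $A_0=V\setminus A$.
Write $C_i=C(A_i)$, so that $C_0=C(A)$, and put
\[
  X=C_0\cup C_1\cup C_2,\qquad I_1=I(A_1),\qquad I_2=I(A_2).
\]
The sets $A_0,A_1,A_2$ are pairwise disjoint, so Lemma~\ref{lem:exchange} gives
$A_i\cap X\subseteq C_i$ for each $i$. For $i=1,2$ this says that
$I_i=A_i\setminus X$, and for $i=0$ it says that $X\setminus C_0\subseteq A$.
Consequently
\begin{equation}\label{eq:split}
  I(A)=I_1\sqcup I_2\sqcup(X\setminus C_0)
  \qquad\text{and}\qquad
  I(A)\sqcup C_0=I_1\sqcup I_2\sqcup X .
\end{equation}

A \emph{plan} is an ordered partition $(Z,R_0,R_1,R_2)$ of $X$, with empty parts
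allowed, such that $R_i\subseteq C_i$ for $i=0,1,2$. It selects $Z$ for the
solution. Whatever $Z$ leaves undominated in $R_1$ and $R_2$ is handed to the
respective child, and whatever it leaves undominated in $R_0$ is postponed.
Accordingly, the \emph{cost} of the plan is
\[
  |Z\setminus C_0|+f_{A_1}(Z\cap C_1,\,R_1\setminus N[Z])
                  +f_{A_2}(Z\cap C_2,\,R_2\setminus N[Z]),
\]
and the plan \emph{fits} $(S,R)$ if $Z\cap C_0=S$ and $R_0\setminus N[Z]$ is
disjoint from $R$.

\begin{lemma}\label{lem:rec}
For all $S,R\subseteq C_0$, the value $f_A(S,R)$ is the least cost of a plan that
fits $(S,R)$.
\end{lemma}

\begin{proof}
Take a plan of finite cost that fits $(S,R)$, and let $D_1\subseteq I_1$ and
$D_2\subseteq I_2$ attain the two table entries in its cost. By~\eqref{eq:split},
$D=(Z\setminus C_0)\sqcup D_1\sqcup D_2$ is a subset of $I(A)$ whose size is the
cost of the plan. The set $D\cup S=Z\cup D_1\cup D_2$ dominates all of
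$I_1\cup I_2\cup X=I(A)\cup C_0$, except possibly for $R_0\setminus N[Z]$. This
exception lies in $C_0\setminus R$. So $D\cup S$ dominates $I(A)\cup R$, and
$f_A(S,R)$ is at most the cost.

Conversely, suppose that $f_A(S,R)$ is finite and attained by $D$. Put
$Z=(D\cup S)\cap X$ and $D_i=D\cap I_i$ for $i=1,2$. By~\eqref{eq:split} we have
$Z\cap C_0=S$ and $D=(Z\setminus C_0)\sqcup D_1\sqcup D_2$. Place each
$v\in X\setminus Z$ as follows.
\begin{enumerate}[(a)]
\item If $v\in N[D_i]$ for some $i\in\{1,2\}$, put $v$ in $R_i$ for one such $i$.
Here $v\in C_i$, by~\eqref{eq:sep} and since $X$ is disjoint from $I_i$.
\item Otherwise put $v$ in $R_i$ for the least $i\in\{0,1,2\}$ with $v\in C_i$.
\end{enumerate}
This defines a plan. A vertex outside $N[Z]$ placed by (b) is not dominated by
$D\cup S$. It therefore lies in $C_0\setminus R$, and so was put in $R_0$. It
follows that the plan fits $(S,R)$, and that $D_i$ dominates $R_i\setminus N[Z]$
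for $i=1,2$. Moreover, by~\eqref{eq:sep}, $I_i$ is dominated by
\[
  (D\cup S)\cap(I_i\cup C_i)=D_i\cup(Z\cap C_i).
\]
Hence $f_{A_i}(Z\cap C_i,R_i\setminus N[Z])\le|D_i|$ for $i=1,2$, and the plan
costs at most $|D|$.
\end{proof}

We can now prove the main theorem, \cite[Theorem~4.2]{JST}.

\begin{theorem}\label{thm:main}
Dominating Set can be solved in time $O^*(8^k)$ when the input graph is supplied
with a branch decomposition of mm-width $k$.
\end{theorem}

\begin{proof}
Compute all covers $C(A)$ in polynomial time, and fill in the tables from the
leaves to the root. At a leaf, the interior has at most one vertex, so each of
the at most $4^k$ entries is computed directly from the definition. At an
internal node $A$, do the following.
\begin{enumerate}[(1)]
\item Set $g(S,U)=\infty$ for all $S,U\subseteq C_0$. For each plan, replace
$g(Z\cap C_0,R_0\setminus N[Z])$ by the cost of the plan if that is smaller.
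\item For all $S,R\subseteq C_0$, set
$f_A(S,R)=\min\{g(S,U):U\subseteq C_0\setminus R\}$.
\end{enumerate}
This is correct by Lemma~\ref{lem:rec}. If $v\in X$ lies in $d(v)$ of the three
covers, then a plan can place it in $1+d(v)$ ways, independently of the other
vertices. So the number of plans in step (1) is
\[
  \prod_{v\in X}(1+d(v))\le\prod_{v\in X}2^{d(v)}=2^{|C_0|+|C_1|+|C_2|}\le 8^k .
\]
Step (2) examines at most $8^k$ triples $(S,R,U)$ of subsets of $C_0$. Each plan
and each triple takes polynomial time, and there are $2n-1$ nodes.
\end{proof}

\section{Discussion}

Storing a minimizing set with each table entry yields a minimum dominating set as
well as its size. The algorithm only adds and compares table entries, so it also
solves the weighted problem. Given integer vertex costs $c$ written in binary,
replace $|D|$ by $c(D)$ in the definition of $f_A$, and $|Z\setminus C_0|$ by
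$c(Z\setminus C_0)$ in the cost of a plan. The covers do not change, and the
proofs of Lemma~\ref{lem:rec} and Theorem~\ref{thm:main} go through with sizes of
solutions read as costs. In contrast, the min-sum subset convolution used
in~\cite{JST} has a running time that grows with the magnitude of the entries.

Enumeration does give up something on favorable instances. A vertex in all three
covers contributes a factor four to our count, against a factor three with subset
convolution. The algorithm of~\cite{JST} therefore also recovers the bound
$O^*(3^t)$ for tree decompositions of width $t$, which our analysis does not. This
has no effect on the bound in terms of mm-width, since for both algorithms the
worst case consists of three pairwise disjoint covers of size $k$. In that case
both spend about as much time as it takes to list the subsets of $X$. Can this be
avoided, giving time $O^*((8-\varepsilon)^k)$ for some $\varepsilon>0$?

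\end{document}
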